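\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathscr{K}}

\begin{document}

\title[Degrees of freedom of the damped Navier--Stokes system]
{Viscosity-independent dimension estimates for the damped
Navier--Stokes and Euler systems with a small random force}
\author{Claude}
\date{Autonomous unpublished manuscript}

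\begin{abstract}
We study the number of degrees of freedom of two-dimensional flows with
Ekman friction on the torus. The known bounds are of order $1/\nu$, where
$\nu$ is the viscosity. We show that, for every friction coefficient and
every smooth force, the addition of arbitrarily small random kicks makes
this number bounded uniformly for $0\le\nu\le1$. The kicks do not depend
on $\nu$ and can be trigonometric polynomials. The bound holds for the
Lyapunov dimension, for the Hausdorff dimension of the sample measures of
every stationary measure, and for the number of determining modes.
In particular, the statistically stationary regimes of the damped Euler
system with such a force are finite dimensional, however weak the damping.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec0}

This paper is concerned with the number of degrees of freedom of the
damped and driven Navier--Stokes system
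\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_tu+(u,\nabla)u+\nabla p+ru=\nu\Delta u+g(x)
+\sum\limits_{n\in\mathbb Z}\eta_n(x)\delta(t-n),\\
\div u=0,
\end{array}
\right.
\end{equation}
as $\nu\to0^+$, and of the damped Euler system, which corresponds to $\nu=0$.
The domain is the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, and $u$, $g$,
$\eta_n$ are divergence free with zero mean. The kicks $\eta_n$ are
independent identically distributed random fields, as in \cite{KS}.
The term $ru$ with $r>0$ is the Ekman friction. In geophysical flows it is the
main mechanism of dissipation, and $\nu$ is very small compared with it.

For $\eta_n=0$ and $\nu>0$ the system has a global attractor $\mathscr A_\nu$.
Ilyin, Miranville and Titi \cite{IMT} proved that
\begin{equation}\label{old}
\dim_f\mathscr A_\nu\le c\,\frac{\|\curl g\|^2}{\nu r^3}.
\end{equation}
Estimates of the same order in $\nu$ hold in the plane \cite{IPZ} and for the
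number of determining modes \cite{IT}. The general bounds for random
invariant sets \cite{CF,Deb} also depend on the viscous dissipation.
The order $1/\nu$ in \eqref{old} is attained by Kolmogorov forces whose
wavelength tends to zero with $\nu$. These examples do not show what happens
when the force is fixed.

Chepyzhov, Ilyin and Zelik \cite{CIZ} showed, in bounded domains with stress
free boundary conditions, that the damped Euler system has a compact global
attractor in $H^1$ and that $\mathscr A_\nu$ converges to it upper
semi-continuously. Their work leaves open how many degrees of freedom
survive in this limit. The physical theory suggests that finitely many do.
The viscous dissipation of enstrophy vanishes with $\nu$ \cite{CR}, and
the small scales are believed to be carried passively by the large
ones \cite{Ber,BCMV,NOAG}. As far as we know, rigorous results of this kind
have been confined to the laminar regime, where the friction dominates the
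velocity gradient. For random forcing see \cite{BFZ} in that regime,
\cite{BeFe} for the existence of stationary measures for all $r>0$, and
\cite{CGV} for the case of fractional dissipation.

There are two obstacles to a bound independent of $\nu$. In the enstrophy norm
the equation for a perturbation contains the gradient of the vorticity,
which is not controlled as $\nu\to0$. In the energy norm it contains only
$\nabla u$, but then short waves need not decay. If $X_t$ is the Lagrangian
flow, the energy of a wave packet located at $x$, with crests parallel to
a unit vector $\theta$, is multiplied by
\begin{equation}\label{Orr}
e^{-2rt}|DX_t(x)\theta|^{-2}.
\end{equation}
When the rate of stretching exceeds $r$ this factor is exponentially large
for some $(x,\theta)$, and the linearized Euler operator can have unstable
essential spectrum, see \cite{SL}.

We now describe the noise. For $k$ in a fixed half of
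$\mathbb Z^2\setminus\{0\}$ let $e_k=\cos(k\cdot x)$ and $e_{-k}=\sin(k\cdot x)$.
We assume that
\begin{equation}\label{noise}
\zeta_n:=\curl\eta_n=\sum_{k\ne0}b_k\xi_{nk}e_k,\qquad b_k\ge0,
\end{equation}
where the $\xi_{nk}$ are independent, identically distributed, take values in
$[-1,1]$, and have a density bounded by a constant $M\ge1$. For
$0\le\beta\le1/2$ we set
$$
\Phi(L)=L^{3/4}+\beta L,\qquad \mu(\rho)=e^{-\Phi(\log_+(1/\rho))},\qquad
[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\mu(|x-y|)}.
$$
Our first assumption is the upper bound
\begin{equation}\label{H1}
[\curl g]\le M,\qquad \sum_{k\ne0}\frac{b_k}{\mu(1/|k|)}\le M.
\end{equation}
The second is a lower bound for finitely many coefficients: for some integer $J$,
\begin{equation}\label{H2}
b_k\ge j^{-2}\mu(2^{-j})\quad\text{for }k=(\pm2^j,0),\ (0,\pm2^j),
\quad J\le j\le J^2.
\end{equation}

The main result of the paper is the following. \emph{For every $r>0$ and $M\ge1$
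there exist $\beta_0>0$ and $J_0$ with this property. If \eqref{H1}, \eqref{H2}
hold with $0\le\beta\le\beta_0$ and $J\ge J_0$, then there are finite $D$ and $N$,
depending only on $r,M,\beta,J$, such that:}
\begin{itemize}
\item[1)] \emph{for $0<\nu\le1$ the Lyapunov exponents of every ergodic stationary
measure satisfy
\begin{equation}\label{main}
\lambda_1+\dots+\lambda_d\le\frac r4(D-d),\qquad d\ge1,
\end{equation}
so that the Lyapunov dimension is at most $D$;}
\item[2)] \emph{for $0\le\nu\le1$ the sample measures of every stationary measure
are carried by sets of Hausdorff dimension at most $D$ in $L^2$;}
\item[3)] \emph{for $0\le\nu\le1$ the modes $|k|\le N$ are determining in probability.}
\end{itemize}
The sample measure is the conditional law of the stationary solution at time
zero given the realization of the force. It is the usual random counterpart of
an invariant measure on the attractor, see \cite{LY,KS}.

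No relation between $r$ and the size of the force is imposed, and no low mode has
to be forced. The modes in \eqref{H2} need only contribute $O(1/J)$ to the
$C^1$ norm of $\eta_n$. Thus the result applies to every smooth $g$ after an
arbitrarily small smooth random perturbation. For $\beta=0$ a generic sequence
$\{b_k\}$ works for all $r$ and $g$ at once (Corollary~\ref{C:small}).
We point out that we bound the dimension of the measures and not that of the
whole attractor. The case $\eta_n=0$ is not covered.

The proof starts from the fact that the mean of $|A\theta|^{-2}$ over the unit
circle equals $1$ for every matrix $A$ with $\det A=1$. For a randomly oriented
packet, therefore, only the friction survives in \eqref{Orr}. This critical
moment is well known for random matrices and stochastic flows \cite{ZRMS,BS}.
In our case the orientation of the packet and the future of the flow are
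correlated through the vorticity, whose fine structure the noise does not erase.
The main step is to prove that nevertheless
$\E|DX_T(x)\theta|^{-2}\le e^{rT}$ for a suitable $T$, uniformly in $x$, $\theta$
and the initial state. Averaging a high-frequency symbol over the noise is an
idea used for passive scalars in \cite{BFP,DD}. Here it gives a mean square form
of the squeezing property of Foias--Prodi and Ladyzhenskaya \cite{FP,Lad}.

The paper is organized as follows. In Section~\ref{Sec1} we fix the notation and
bound $\nabla u$ uniformly in $\nu$. In Section~\ref{Sec2} we prove the moment
estimate for the Euler flow. Section~\ref{Sec3} contains the squeezing property.
In Section~\ref{Sec4} we deduce assertions 1)--3).

\section{Equations, function spaces and a priori estimates}\label{Sec1}

Let $\cH$ be the space of divergence free vector fields in $L^2(\mathbb T^2)$ with
zero mean, and let $\|\cdot\|$ be the $L^2$ norm. We denote by $\Pi$ the
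orthogonal projection onto $\cH$ and by $P_N$ the projection onto the modes
$|k|\le N$. For $v\in\cH$ we set $\|v\|_{-1}=\|(-\Delta)^{-1/2}v\|$, so that
\begin{equation}\label{weaknorm}
\|v\|_{-1}\le\|P_Nv\|+N^{-1}\|v\|.
\end{equation}
We write $z^\perp=(-z_2,z_1)$ and $\hat z=z/|z|$, use the operator norm for
matrices, and set $\cT=D^2\Delta^{-1}$. With $\omega=\curl u$ and $G=\curl g$ the
system \eqref{NS} reads
\begin{equation}\label{vort}
\aligned
&\partial_t\omega+u\cdot\nabla\omega+r\omega=\nu\Delta\omega+G,\quad t\notin\mathbb Z,\\
&\omega(n)=\omega(n-0)+\zeta_n,\qquad u=\nabla^\perp\Delta^{-1}\omega.
\endaligned
\end{equation}
For bounded initial vorticity there is a unique global solution with bounded
vorticity. For $\nu=0$ this is Yudovich's theorem \cite{Yud}.

Condition \eqref{H1} is assumed throughout. In this section and the next one
the positive constants $C,c$ depend only on $r$ and $M$.

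Let $\osc(f,\rho)=\sup_{|x-y|\le\rho}|f(x)-f(y)|$ and
$\tilde\mu(\rho)=(1+\log_+(1/\rho))\mu(\rho)$. Since $\Phi$ is increasing and
subadditive,
\begin{equation}\label{slow}
\mu(e^s\rho)\le e^{\Phi(s)}\mu(\rho),\qquad
\tilde\mu(e^s\rho)\le e^{\Phi(s)}\tilde\mu(\rho),\qquad s\ge0.
\end{equation}
Together with $\osc(e_k,\rho)\le\min(2,|k|\rho)$ this gives
$[e_k]\le C/\mu(1/|k|)$. Hence $\|\zeta_n\|_\infty+[\zeta_n]\le C$ for all values
$\xi_{nk}\in[-1,1]$.

We use the Littlewood--Paley decomposition $f=\sum_{j\ge0}Q_jf$ of functions with
zero mean. Here $Q_j=\varphi(2^{-j}D)$, and $\varphi$ is smooth, radial and
supported in $\{1/2\le|\cdot|\le2\}$. We have
$$
2^j\|\nabla\Delta^{-1}Q_jf\|_\infty+\|\cT Q_jf\|_\infty\le C\|Q_jf\|_\infty.
$$
Replacing $f$ by $f-f(x)$ in the convolution at the point $x$, we also get
\begin{equation}\label{LP}
\aligned
\|Q_jf\|_\infty&\le C\osc(f,2^{-j}),\\
\|Q_j\div(zf)\|_\infty&\le C2^j\|z\|_\infty\osc(f,2^{-j})\quad\text{if }\div z=0.
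\endaligned
\end{equation}

\begin{lemma}\label{L:CZ}
If $f$ has zero mean, $[f]\le B$ and $\|f\|_\infty\le B\mu(\rho)$, then
$\|\cT f\|_\infty\le CB\tilde\mu(\rho)$.
\end{lemma}
\begin{proof}
We have $\|Q_jf\|_\infty\le CB\min(\mu(\rho),\mu(2^{-j}))$. We sum over $j$ and use
$\int_L^\infty e^{-\Phi(s)}ds\le C(1+L)e^{-\Phi(L)}$.
\end{proof}

The next lemma describes the velocity induced by a transported wave. Its second
estimate is a case of Vishik's logarithmic inequality \cite{Vi}.

\begin{lemma}\label{L:wave}
Let $X$ be an area preserving $C^1$ diffeomorphism of $\mathbb T^2$ with
$|DX|\le R$. Let $|k|=2^j$, $j\ge1$, and $f=e_k\circ X^{-1}$. Then
\begin{equation}\label{wave1}
\|\nabla\Delta^{-1}f\|_\infty\le CRj2^{-j},\qquad \|\cT f\|_\infty\le C(1+\log R).
\end{equation}
If $X$ ranges over a family with bounded and equicontinuous derivatives, then,
uniformly in $X$ and $x$,
\begin{equation}\label{wave2}
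\cT f(X(x))-e_k(x)\,\hat p\otimes\hat p\to0\quad\text{as }j\to\infty,
\qquad p=DX(x)^{-T}k.
\end{equation}
\end{lemma}
\begin{proof}
We have $|f|\le1$ and $|\nabla f|\le R2^j$. Furthermore, $f=\div F$, where
$F=(DX\,\nabla\Delta^{-1}e_k)\circ X^{-1}$ and $|F|\le R2^{-j}$. Therefore
$$
\|Q_if\|_\infty\le C\min(1,R2^{-|i-j|}),
$$
and summation over $i$ gives \eqref{wave1}.

Fix $n$ with $2^n\ge2R$ and let $j>n$. The blocks with $|i-j|>n$ contribute at most
$CR2^{-n}$ to $\cT f$. In the variable $z=2^j(y-X(x))$ the other blocks act by
convolution with a Schwartz function depending only on $n$. The corresponding
multiplier is even and equals $\hat p\otimes\hat p$ at $2^{-j}p$. Writing
$e_k(x)=\cos(k\cdot x+\vartheta)$, we have
$$
f(X(x)+2^{-j}z)-\cos(k\cdot x+\vartheta+2^{-j}p\cdot z)\to0
$$
uniformly for bounded $z$, by the equicontinuity of the derivatives. Letting
$j\to\infty$ and then $n\to\infty$, we obtain \eqref{wave2}.
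\end{proof}

To compare viscous and inviscid solutions we let the viscosity switch at integer times.

\begin{definition}\label{D:adm}
An \emph{admissible trajectory} is a solution $u(t)$, $t\in\mathbb R$, of
\eqref{vort} with $\sup_t\|\omega(t)\|_\infty<\infty$, where the $\xi_{nk}$ are
arbitrary numbers in $[-1,1]$ and the viscosity takes an arbitrary constant value
in $[0,1]$ on each interval $(n,n+1)$. We denote by $\K$ the set of values of
admissible trajectories at integer times.
\end{definition}

Every solution starting in $\K$ at an integer time is part of an admissible
trajectory. In particular, $\K$ contains all sections of bounded complete
trajectories of \eqref{NS} at integer times, for every $\nu\in[0,1]$.

\begin{theorem}\label{T:apriori}
There is $\Lambda=\Lambda(r,M)$ such that $\|\nabla u(t)\|_\infty\le\Lambda$ for every
admissible trajectory and all $t$. If $\beta\Lambda\le r/2$, then also
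\begin{equation}\label{modulus}
[\omega(t)]\le C,\qquad \osc(\nabla u(t),\rho)\le C\tilde\mu(\rho).
\end{equation}
\end{theorem}
\begin{proof}
Fix $t$. Let $Y_s(x)$, $s\ge0$, be the backward characteristics,
$$
dY_s=-u(t-s,Y_s)\,ds+\sqrt{2\nu(t-s)}\,dB_s,\qquad Y_0(x)=x,
$$
with the same Brownian motion $B$ for all $x$. By the Feynman--Kac formula and the
boundedness of $\omega$ in the past,
\begin{equation}\label{FK}
\omega(t,x)=\E_B\Big(\int_0^\infty e^{-rs}G(Y_s(x))\,ds
+\sum_{n\le t}e^{-r(t-n)}\zeta_n(Y_{t-n}(x))\Big).
\end{equation}
Hence $\|\omega\|_\infty\le C$. Let $\varpi(L)=\sup_t\osc(\omega(t),e^{-L})$. It follows
from \eqref{LP} that
\begin{equation}\label{umod}
|u(t,x)-u(t,y)|\le C\rho\Big(1+\int_0^{\log_+(1/\rho)}\varpi(L)\,dL\Big),
\qquad\rho=|x-y|.
\end{equation}
The Brownian motion cancels in $Y_s(x)-Y_s(y)$, so \eqref{umod} bounds the speed
at which two characteristics separate. If characteristics starting at distance
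at most $e^{-L}$ stay within distance $e^{-L'}$ for $s\le s_0$, then \eqref{FK} gives
\begin{equation}\label{boot}
\varpi(L)\le Ce^{-\Phi(L')}+Ce^{-rs_0}.
\end{equation}

We apply this twice, for large $L$. First, $\varpi\le C$, so that $u$ is
log-Lipschitz and we can take $L'=\sqrt L$, $s_0=c\log L$. This gives
$\varpi(L)\le CL^{-\alpha}$ with some $\alpha=\alpha(r,M)\in(0,1)$. Now the right-hand
side of \eqref{umod} is at most $CL^{1-\alpha}\rho$ for $\rho\ge e^{-L}$, and we can take
$L'=L/2$, $s_0=cL^\alpha$. Thus
$$
\varpi(L)\le Ce^{-(L/2)^{3/4}}+Ce^{-cL^\alpha}.
$$
Therefore $\sum_j\|Q_j\omega\|_\infty\le C$, which is the bound for $\nabla u$.

It follows that $|Y_s(x)-Y_s(y)|\le e^{\Lambda s}|x-y|$. If $\beta\Lambda\le r/2$, then
$e^{-rs+\Phi(\Lambda s)}\le Ce^{-rs/4}$, and \eqref{FK}, \eqref{slow} give
$[\omega]\le C$. The last estimate is Lemma~\ref{L:CZ} applied to
$\omega(\cdot+h)-\omega$ with $|h|\le\rho$.
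\end{proof}

From now on $\beta\Lambda\le r/2$. The estimates \eqref{modulus} allow us to pass to
the limit in a sequence of admissible trajectories, so $\K$ is compact in $\cH$
and in $C^1$. For each $\nu$ the sequence $u(n)$ is a Feller Markov chain on $\K$,
and therefore it has a stationary measure. Conversely, every stationary solution
whose vorticity is almost surely bounded takes values in $\K$ at integer times.
This follows from $\|\omega(n+1)\|_\infty\le e^{-r}\|\omega(n)\|_\infty+C$.

\section{Contraction of line elements in the damped Euler system}\label{Sec2}

In this section all trajectories are admissible and have $\nu=0$ for $t>0$.
Let $X_{s,t}$ be the flow of $u$ from time $s$ to time $t$, and let $X_t=X_{0,t}$.
Then $|DX_{s,t}|\le e^{\Lambda|t-s|}$. By \eqref{modulus}, the matrices $DX_t$ are
equicontinuous for bounded $t$, uniformly over all trajectories.

Fix a point $x$ and a unit vector $\theta$, and set
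$$
a(t)=DX_t(x)\theta,\qquad H(t)=(\cT\omega)(t,X_t(x)).
$$
The matrix $H$ is symmetric and $\dot a=(Ha)^\perp$. A prime will refer to a second
trajectory, with the same $x$ and $\theta$. Differentiating $a^\perp\cdot a'$, we obtain
\begin{equation}\label{Wr}
a(\tau)^\perp\cdot a'(\tau)=\int_0^\tau(H'-H)a\cdot a'\,dt.
\end{equation}

We first compute how $H$ responds to a short wave added to the initial vorticity.

\begin{lemma}\label{L:compare}
There is $\Lambda_1=\Lambda_1(r,M)\ge\Lambda$ with the following property. Let two
trajectories have the same kicks for $n\ge1$, and let
$$
f:=\omega'(0)-\omega(0)=\sum_l\phi_le_{k_l},\qquad|k_l|=2^{j_l},\quad j_l\ge1,
$$
be a finite sum with $\sum_l|\phi_l|j_l2^{-j_l}\le\varepsilon$. Then for $t\ge0$
\begin{equation}\label{compare}
\big|H'(t)-H(t)-e^{-rt}\cT(f\circ X_t^{-1})(X_t(x))\big|
\le Ce^{\Phi(\Lambda_1t)}\tilde\mu(\varepsilon).
\end{equation}
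\end{lemma}
\begin{proof}
The differences $w=\omega'-\omega$ and $v=u'-u$ satisfy
$\partial_tw+u\cdot\nabla w+rw=-\div(v\omega')$ for $t>0$. Hence
$$
w(t)=e^{-rt}f\circ X_t^{-1}
-\int_0^te^{-r(t-s)}\div\big(z_s\,(\omega'(s)\circ X_{t,s})\big)\,ds,
$$
where $z_s=(DX_{s,t}\,v(s))\circ X_{t,s}$. This field is divergence free, and
$\|z_s\|_\infty\le e^{\Lambda(t-s)}\|v(s)\|_\infty$. Furthermore,
$$
\sum_{j\ge0}\osc(\omega'(s)\circ X_{t,s},2^{-j})
\le C\sum_{j\ge0}\mu(e^{\Lambda(t-s)}2^{-j})\le C(1+t-s).
$$
By \eqref{LP} and \eqref{wave1},
$$
\|v(t)\|_\infty\le C\varepsilon e^{\Lambda t}
+C\int_0^te^{(\Lambda+1)(t-s)}\|v(s)\|_\infty\,ds.
$$
Gronwall's inequality gives $\|v(t)\|_\infty\le C\varepsilon e^{Ct}$. Consequently, for a
suitable $\Lambda_1$,
$$
\|X'_{s_1,s_2}-X_{s_1,s_2}\|_\infty\le\delta(t):=C\varepsilon e^{\Lambda_1t},
\qquad 0\le s_1,s_2\le t.
$$

Let $\tilde w=w-e^{-rt}f\circ X_t^{-1}$. Integrating \eqref{vort} along the two flows, we find
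$$
\aligned
\tilde w(t)={}&e^{-rt}\big(\omega'(0)\circ X'_{t,0}-\omega'(0)\circ X_{t,0}\big)\\
&+\int_0^te^{-r(t-s)}(G\circ X'_{t,s}-G\circ X_{t,s})\,ds\\
&+\sum_{1\le n\le t}e^{-r(t-n)}(\zeta_n\circ X'_{t,n}-\zeta_n\circ X_{t,n}).
\endaligned
$$
Therefore $\|\tilde w(t)\|_\infty\le C\mu(\delta(t))$. We also have $[\tilde w(t)]\le C$, by
\eqref{modulus}, \eqref{slow} and $[f]\le C$. Lemma~\ref{L:CZ} gives
$\|\cT\tilde w(t)\|_\infty\le C\tilde\mu(\delta(t))$. By \eqref{modulus}, the same bound holds
for the difference of the values of $\cT\omega'(t)$ at $X_t'(x)$ and $X_t(x)$.
It remains to use \eqref{slow}.
\end{proof}

We now fix
$$
\kappa=r/4,\qquad\beta_0=\min(1/2,\kappa/\Lambda_1),\qquad C_1=e^{\Lambda+\kappa}.
$$
In the rest of the paper $0\le\beta\le\beta_0$ and \eqref{H2} holds with $J\ge J_0$.
The number $J_0=J_0(r,M)$ will be increased finitely many times. We set
$$
j_i=J+(i-1)\lceil\sqrt J\,\rceil,\qquad s_i=\mu(2^{-j_i}),\qquad
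T=\Big\lceil\frac4r\log\frac1{s_1}\Big\rceil .
$$
Then
\begin{equation}\label{scales}
s_1\le e^{-cJ^{3/4}},\qquad T\ge cJ^{3/4},\qquad s_{i+1}\le s_i\le e^{C\sqrt J}s_{i+1}.
\end{equation}
Among the four vectors in \eqref{H2} with $j=j_i$ we choose one, $k_i$, such that
\begin{equation}\label{choice}
|\hat k_i\cdot\theta|\ge2^{-1/2},\qquad|e_{k_i}(x)|\ge2^{-1/2}.
\end{equation}
If $j_i\le J^2$, then $J^{-4}s_i\le b_{k_i}\le Ms_i$.

We call a trajectory \emph{$(\tau,\rho)$-contracting} if
$$
|a(t)|\le C_1e^{-\kappa t}\quad\text{for }0\le t\le\tau,\qquad\text{and}\quad|a(\tau)|\le\rho.
$$
The next lemma shows that strong contraction nearly determines the coefficients of
the kick at time zero, one after another.

\begin{lemma}\label{L:rigid}
There is $t_0=t_0(r,M)$ with the following property. Let $1\le i\le m$,
$j_{m+1}\le J^2$, $\tau\ge t_0$ and $\rho^2\le s_{i+1}$. Suppose that two
$(\tau,\rho)$-contracting trajectories coincide for $t<0$ and have the same
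coefficients $\xi_{nk}$, $n\ge0$, except possibly for $\xi_{0k_l}$, $i\le l\le m$. Then
$$
|\xi'_{0k_i}-\xi_{0k_i}|\le CJ^6s_{i+1}/s_i.
$$
\end{lemma}
\begin{proof}
Let $\phi_l=b_{k_l}(\xi'_{0k_l}-\xi_{0k_l})$, so that $|\phi_l|\le2Ms_l$. For large $J$,
\eqref{scales} gives
$$
\sum_{l=i}^m|\phi_l|j_l2^{-j_l}\le CJ^2s_12^{-j_i}\le2^{-j_{i+1}},\qquad
\sum_{l=i+1}^m|\phi_l|\le CJ^2s_{i+1}.
$$
We apply Lemma~\ref{L:compare} with $\varepsilon=2^{-j_{i+1}}$, for which
$\tilde\mu(\varepsilon)\le CJ^2s_{i+1}$. The waves with $l>i$ are estimated by
\eqref{wave1}. We obtain
\begin{equation}\label{HH}
|H'(t)-H(t)-\phi_iA(t)|\le CJ^2s_{i+1}(1+t)e^{\Phi(\Lambda_1t)},
\end{equation}
where
$$
A(t)=e^{-rt}\cT(e_{k_i}\circ X_t^{-1})(X_t(x)),\qquad|A(t)|\le C(1+t).
$$
We substitute \eqref{HH} into \eqref{Wr}. Since $|a||a'|\le C_1^2e^{-2\kappa t}$ and
$\beta\Lambda_1\le\kappa$, the error term is integrable, and
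\begin{equation}\label{phiI}
|\phi_i|\,|I|\le\rho^2+CJ^2s_{i+1}\le CJ^2s_{i+1},\qquad I=\int_0^\tau Aa\cdot a'\,dt.
\end{equation}

It remains to bound $|I|$ from below. Let
$c_0=2^{-3/2}\int_0^1e^{-(r+2\Lambda)t}dt$. We choose $t_0\ge1$ so large that the
interval $[t_0,\tau]$ contributes at most $c_0/4$ to $|I|$. On $[0,t_0]$ estimate
\eqref{HH} gives $|H'-H|\le CJ^2s_1$. Hence $a'-a\to0$ on this interval as
$J\to\infty$, uniformly over all trajectories under consideration.
By \eqref{wave2},
$$
\int_0^{t_0}Aa\cdot a'\,dt
=e_{k_i}(x)\int_0^{t_0}e^{-rt}\frac{(p(t)\cdot a(t))^2}{|p(t)|^2}\,dt+o(1),
$$
where $p(t)=DX_t(x)^{-T}k_i$. Now $p(t)\cdot a(t)=k_i\cdot\theta$ and
$|p(t)|\le e^{\Lambda t}|k_i|$. By \eqref{choice} the main term is at least $c_0$ in
absolute value. Thus $|I|\ge c_0/2$ for large $J$. The lemma follows from
\eqref{phiI} and $b_{k_i}\ge J^{-4}s_i$.
\end{proof}

\begin{lemma}\label{L:small}
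Fix the trajectory for $t<0$, and let the kicks $\zeta_0,\zeta_1,\dots$ be random.
For $0\le\tau\le T$ and $\rho\ge e^{-\Lambda T}$, the probability that the trajectory is
$(\tau,\rho)$-contracting is at most
$$
e^{C\sqrt J\log J}\rho^2/s_1.
$$
\end{lemma}
\begin{proof}
If $\rho^2>s_2$, the bound exceeds $1$ by \eqref{scales}. Let $\rho^2\le s_2$. For large
$J$ the event is then empty unless $\tau\ge t_0$, since $|a(\tau)|\ge e^{-\Lambda\tau}$.

Let $m\ge1$ be the largest integer with $s_{m+1}\ge\rho^2$. Then
$$
\Phi(j_{m+1}\log2)\le2\Lambda T\le C\Phi(J\log2).
$$
Since $\Phi(\lambda L)\ge\lambda^{3/4}\Phi(L)$ for $\lambda\ge1$, we get $j_{m+1}\le CJ$.
Hence $j_{m+1}\le J^2$ and $m\le C\sqrt J$.

We condition on all coefficients other than $\xi_{0k_1},\dots,\xi_{0k_m}$. The event
becomes a compact set $E\subset[-1,1]^m$. By Lemma~\ref{L:rigid}, if two points of $E$
have the same first $i-1$ coordinates, then their $i$-th coordinates differ by at most
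$CJ^6s_{i+1}/s_i$. We apply Fubini's theorem successively to the projections of $E$
onto the first $i$ coordinates. The probability of $E$ is therefore at most
$$
M^m\prod_{i=1}^m\Big(CJ^6\,\frac{s_{i+1}}{s_i}\Big)=(CMJ^6)^m\,\frac{s_{m+1}}{s_1}.
$$
Finally, $s_{m+1}\le e^{C\sqrt J}s_{m+2}\le e^{C\sqrt J}\rho^2$.
\end{proof}

We can now prove the moment estimate.

\begin{theorem}\label{T:moment}
Let $u$ be the solution of \eqref{NS} with $\nu=0$, non-random $u(0)\in\K$, and random
kicks $\zeta_1,\zeta_2,\dots$. Then for all $x$ and all unit vectors $\theta$
$$
\E|DX_T(x)\theta|^{-2}\le e^{rT}.
$$
\end{theorem}
\begin{proof}
We select a time after which the contraction is uniform, in the manner of Pliss
\cite{Pl}. Let $n\in\{1,\dots,T\}$ maximize $e^{\kappa n}|a(n)|$. Comparing with
$n=1$ and with the later integer times, we get $|a(n)|\ge e^{-\Lambda-\kappa T}$ and
\begin{equation}\label{Pliss}
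|a(t)|\le C_1e^{-\kappa(t-n)}|a(n)|,\qquad n\le t\le T.
\end{equation}
For a fixed $n$, let $\Omega_n$ be the event \eqref{Pliss}. Then
$$
|a(T)|^{-2}\le e^{2\Lambda+2\kappa T}\sum_{n=1}^T\mathbf 1_{\Omega_n}\frac{|a(n)|^2}{|a(T)|^2}.
$$

The kicks before time $n$ determine the trajectory for $t<n$, the point $X_n(x)$ and
the vector $a(n)$. We condition on them and apply Lemma~\ref{L:small} with the time
origin at $n$ and $\tau=T-n$. On $\Omega_n$ the ratio $|a(T)|/|a(n)|$ lies in
$[e^{-\Lambda T},C_1]$, and this interval is covered by $CT$ dyadic intervals. Hence the
expectation of each term in the sum is at most $CTe^{C\sqrt J\log J}/s_1$. Since
$1/s_1\le e^{rT/4}$, we arrive at
$$
\E|a(T)|^{-2}\le CT^2\exp\Big(\frac{3rT}4+C\sqrt J\log J\Big).
$$
As $T\ge cJ^{3/4}$, this is at most $e^{rT}$ for large $J$.
\end{proof}

\section{Squeezing property in the mean}\label{Sec3}

We increase $J_0$ once more, so that
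$$
q:=e^{-rT/2}\le2^{-10}.
$$
From now on constants may also depend on $\beta$ and $J$, but never on $\nu$.

Let $u,u'$ be admissible trajectories with the same viscosity $\nu\in[0,1]$ and the same
kicks for $t>0$. We consider the linear problem
\begin{equation}\label{lin}
\partial_tw+u\cdot\nabla w+rw-\nu\Delta w=-v\cdot\nabla\omega',\qquad
w=\curl v,\quad v(0)=v_0\in\cH.
\end{equation}
It is satisfied by $v=u'-u$. For $u'=u$ it is the linearization of \eqref{NS}.

Let $Z_{s,t}$ be the flow of $dZ=u(t,Z)\,dt+\sqrt{2\nu}\,dB$. For every Brownian path it
preserves area and satisfies $|DZ_{s,t}|\le e^{\Lambda(t-s)}$. For $0\le s\le t\le T$ the
matrices $DZ_{s,t}$ are equicontinuous, uniformly in the path, the trajectory and
$\nu$. For such a diffeomorphism $Z$ we set
$$
U_Zv=\Pi\big((DZ^{-T}v)\circ Z^{-1}\big),\qquad\text{so that}\quad
\curl U_Zv=(\curl v)\circ Z^{-1}.
$$
By the Feynman--Kac formula (compare \cite{CI}), the solution operator of \eqref{lin}
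with zero right-hand side is
$$
V(t,s)=e^{-r(t-s)}\E_BU_{Z_{s,t}},\qquad\|V(t,s)\|\le e^{\Lambda(t-s)}.
$$
Since $v\cdot\nabla\omega'=\curl(\omega'v^\perp)$, problem \eqref{lin} can be written as
\begin{equation}\label{Duh}
v(t)=V(t,0)v_0-\int_0^tV(t,s)\Pi(\omega'v^\perp)(s)\,ds.
\end{equation}
As $|\omega'|\le2\Lambda$, it has a unique solution in $\cH$, and
\begin{equation}\label{Lip}
\|v(t)\|\le e^{3\Lambda t}\|v_0\|.
\end{equation}

We write $\cN$ for any non-negative quantity which, for every $\varepsilon>0$, is at most
$\varepsilon\|v_0\|+C_\varepsilon\|v_0\|_{-1}$. Here $C_\varepsilon$ must be independent of
$v_0$, the trajectories, $\nu$ and $t\in[0,T]$.

\begin{lemma}\label{L:compact}
Let $v^0(t)=V(t,0)v_0$. Then $\|v^0(t)\|_{-1}\le\cN$ and $\|v(T)-v^0(T)\|\le\cN$.
\end{lemma}
\begin{proof}
For $\phi\in\cH$ with $\|\nabla\phi\|\le1$ we have
$$
(U_Zv_0,\phi)=(v_0,(DZ)^{-1}(\phi\circ Z)).
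$$
The functions $\phi\circ Z$ are bounded in $H^1$, and the matrices $(DZ)^{-1}$ form a
precompact set in $C(\mathbb T^2)$. Their products thus form a precompact set in $L^2$,
which lies within distance $\varepsilon$ of a bounded subset of $H^1$. This proves the
first estimate.

If $f$ is smooth and $z\in\cH$, then
$$
\|\Pi(fz^\perp)\|\le C\|z\cdot\nabla f\|_{H^{-1}}\le C\|f\|_{C^2}\|z\|_{-1}.
$$
By \eqref{modulus}, $\omega'$ is uniformly within $\varepsilon$ of a function whose $C^2$ norm
is at most $C_\varepsilon$. Hence
$$
\|\Pi(\omega'z^\perp)\|\le\varepsilon\|z\|+C_\varepsilon\|z\|_{-1}.
$$
Together with the first estimate this gives $\|\Pi(\omega'(v^0)^\perp)(t)\|\le\cN$.
We substitute $v=v^0+(v-v^0)$ into the integral in \eqref{Duh} and apply Gronwall's
inequality to $\|v-v^0\|$.
\end{proof}

The next lemma is a rigorous form of \eqref{Orr}.

\begin{lemma}\label{L:symbol}
There are finitely many points $x_l$, and for every $v_0\in\cH$ there are numbers
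$c_{lk}\ge0$, $k\ne0$, depending only on $v_0$, such that $\sum c_{lk}\le\|v_0\|^2$ and,
for every $Z=Z_{0,T}$ as above,
$$
\|U_Zv_0\|\le1.1\Big(\sum_{l,k}c_{lk}\,|DZ(x_l)\hat k^\perp|^{-2}\Big)^{1/2}+C\|v_0\|_{-1}.
$$
\end{lemma}
\begin{proof}
Let $F(x)=DZ(x)^{-T}$. By equicontinuity there are smooth functions $\chi_l$ and points
$x_l$, independent of $Z$, such that $\sum\chi_l^2=1$ and $|F(x)z|\le1.1|F(x_l)z|$ for all
$z$ and all $x$ in the support of $\chi_l$. Since
$(F\nabla h)\circ Z^{-1}=\nabla(h\circ Z^{-1})$, we have
\begin{equation}\label{test}
\|U_Zv_0\|\le\|F(v_0-\nabla h)\|\qquad\text{for all }h\in H^1(\mathbb T^2).
\end{equation}

Let $F_l=F(x_l)$, and let $z_{lk}$ be the Fourier coefficients of $\chi_lv_0$ with respect
to the orthonormal exponentials. We set $c_{lk}=|z_{lk}|^2$. Then
$\sum c_{lk}\le\sum\|\chi_lv_0\|^2=\|v_0\|^2$. Since $\det F_l=1$, for $k\ne0$ we have
$$
\min_{s\in\mathbb C}|F_l(z_{lk}-sk)|=\frac{|z_{lk}\cdot k^\perp|}{|F_lk|}
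\le\frac{|z_{lk}|}{|DZ(x_l)\hat k^\perp|}.
$$
The minimizer $s_{lk}$ satisfies $|s_{lk}|\le C|z_{lk}|/|k|$. Let $h_l$ be the function with
zero mean whose gradient has Fourier coefficients $s_{lk}k$. Then
$\|h_l\|+|z_{l0}|\le C\|v_0\|_{-1}$.

For $h=\sum\chi_lh_l$ we have
$$
v_0-\nabla h=\sum_l\chi_l(\chi_lv_0-\nabla h_l)-\sum_lh_l\nabla\chi_l.
$$
The pointwise Cauchy--Schwarz inequality in the first sum gives
$$
\|F(v_0-\nabla h)\|\le1.1\Big(\sum_l\|F_l(\chi_lv_0-\nabla h_l)\|^2\Big)^{1/2}+C\|v_0\|_{-1}.
$$
The lemma follows from Parseval's identity and \eqref{test}.
\end{proof}

\begin{theorem}\label{T:squeeze}
There are $N$ and $C_*$ with the following property. Let $\nu\in[0,1]$, let
$u(0),u'(0)\in\K$ and $v_0\in\cH$ be non-random, and let $u,u'$ solve \eqref{NS} with the
same random kicks $\zeta_1,\zeta_2,\dots$. Then the solution of \eqref{lin} satisfies
\begin{equation}\label{squeeze}
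\E\|v(T)\|^2\le q\|v_0\|^2+C_*\|P_Nv_0\|^2.
\end{equation}
\end{theorem}
\begin{proof}
We first consider small $\nu$. Let $\bar u$ be the inviscid solution with
$\bar u(0)=u(0)$ and the same kicks, and let $X_t$ be its flow. Both $u$ and $\bar u$ are
parts of admissible trajectories. The energy estimate gives
$$
\frac d{dt}\|u-\bar u\|^2\le2\Lambda\|u-\bar u\|^2+C\nu.
$$
By \eqref{modulus}, it follows that $\sup_{[0,T]}\|u-\bar u\|_{C^1}\to0$ as $\nu\to0$,
uniformly in the initial state and the kicks. Hence $DZ_{0,T}-DX_T\to0$ uniformly on the
set of Brownian paths with $\max_{[0,T]}|B|\le\nu^{-1/4}$. The probability of this set
tends to $1$, and $|DZ_{0,T}(x)\theta|^{-2}\le e^{2\Lambda T}$ for all paths. In view of
Theorem~\ref{T:moment}, there is $\nu_0>0$ such that
$$
\E\,\E_B|DZ_{0,T}(x)\theta|^{-2}\le2e^{rT},\qquad0\le\nu\le\nu_0,
$$
for all $x$ and $\theta$. The numbers $c_{lk}$ in Lemma~\ref{L:symbol} are not random.
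That lemma and Jensen's inequality therefore give
\begin{equation}\label{v0}
\big(\E\|v^0(T)\|^2\big)^{1/2}\le2e^{-rT/2}\|v_0\|+\cN.
\end{equation}

Now let $\nu_0\le\nu\le1$. The function $v^0$ solves
$$
\partial_tv^0+\Pi\Big((u,\nabla)v^0+\sum_iv^0_i\nabla u_i\Big)+rv^0=\nu\Delta v^0,
$$
so that $\int_0^T\|\nabla v^0\|^2dt\le C\nu_0^{-1}\|v_0\|^2$. Using
$\|v^0\|^2\le\|v^0\|_{-1}\|\nabla v^0\|$ and Lemma~\ref{L:compact}, we obtain
$$
\|v^0(T)\|^2\le C\int_0^T\|v^0\|^2dt\le\cN\,\|v_0\|.
$$
Thus $\|v^0(T)\|\le\cN$, and \eqref{v0} holds in this case as well.

By Lemma~\ref{L:compact}, estimate \eqref{v0} is also valid for $v(T)$. We choose first
$\varepsilon$ and then $N$ in \eqref{weaknorm} so that
$$
\big(\E\|v(T)\|^2\big)^{1/2}\le3q\|v_0\|+C\|P_Nv_0\|.
$$
Since $18q^2\le q$, this proves \eqref{squeeze}.
\end{proof}

\section{Degrees of freedom in the limit of vanishing viscosity}\label{Sec4}

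We recall that $0\le\beta\le\beta_0$ and that \eqref{H1}, \eqref{H2} hold with $J\ge J_0$.
A random solution with values in $\K$ at integer times is called
\emph{non-anticipating} if, for every $n$, the solution and the kicks up to time $n$ are
independent of the later kicks. The stationary solution associated with a stationary
measure has this property. For non-anticipating solutions \eqref{squeeze} holds on every
interval $[nT,(n+1)T]$ conditionally on the past $\mathcal F_n$ up to time $nT$.

We begin with assertion 1) of the introduction.

\begin{theorem}\label{T:Lyap}
Let $N_*=\dim P_N\cH$ and $D_1=N_*(1+12\Lambda/r)$. Let $\nu\in[0,1]$, $u(0)\in\K$, and let
$v_1(t),\dots,v_d(t)$ solve the linearized system with non-random initial data in $\cH$.
Then almost surely
\begin{equation}\label{vol}
\limsup_{t\to\infty}\frac1t\log\|v_1(t)\wedge\dots\wedge v_d(t)\|\le\frac r4(D_1-d).
\end{equation}
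For $\nu>0$ the Lyapunov exponents of every ergodic stationary measure satisfy
\eqref{main} with $D=D_1$. In particular, the Lyapunov dimension is at most $D_1$, and
the sum of the positive exponents is at most $rD_1/4$.
\end{theorem}
\begin{proof}
For $d\le N_*$ estimate \eqref{vol} follows from \eqref{Lip}. Let $d'=d-N_*>0$, and let
$W_n$ be the volume in \eqref{vol} at time $nT$. If $W_n\ne0$, the span of the $v_i(nT)$
has an $\mathcal F_n$-measurable orthonormal basis $f_1,\dots,f_d$ such that $P_Nf_i=0$ for
$i\le d'$. Let $L_n$ be the solution operator of the linearized system on $[nT,(n+1)T]$.
By Hadamard's inequality, \eqref{Lip}, and the inequality of arithmetic and geometric means,
$$
\Big(\frac{W_{n+1}}{W_n}\Big)^{2/d'}\le e^{6\Lambda TN_*/d'}\,\frac1{d'}\sum_{i=1}^{d'}\|L_nf_i\|^2.
$$
Theorem~\ref{T:squeeze} gives $\E(\|L_nf_i\|^2\,|\,\mathcal F_n)\le q$ for $i\le d'$. Hence
$$
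\E W_n^{2/d'}\le\big(qe^{6\Lambda TN_*/d'}\big)^nW_0^{2/d'}.
$$
By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
$$
\limsup_{n\to\infty}\frac{\log W_n}{nT}\le3\Lambda N_*-\frac{rd'}4=\frac r4(D_1-d).
$$
The intermediate times are covered by \eqref{Lip}.

For $\nu>0$ the linearized operators are compact and uniformly bounded. We use Ruelle's
multiplicative ergodic theorem \cite{Ru} for their $d$-th exterior powers. It says that
the norm of these powers grows almost surely at the rate $\lambda_1+\dots+\lambda_d$ and
that, if this rate is finite, the vectors in $\wedge^d\cH$ with a smaller rate form a
proper closed subspace. The exterior products of the elements of a fixed basis of $\cH$
form a countable set with dense span. So one of them has the maximal rate, and
\eqref{vol} gives \eqref{main}.
\end{proof}

For assertion 2) we adapt the iterated covering used for exponential attractors
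\cite{EMZ}. Since \eqref{squeeze} holds only in the mean, the radii of the balls are random.

\begin{theorem}\label{T:Haus}
There is an integer $\mathcal P$ independent of $\nu\in[0,1]$ with the following property.
For every $n\ge1$ there is a set $E_n\subset\K$ of at most $\mathcal P^n$ points, depending
only on $\nu$ and the kicks in $(-nT,0]$, such that every non-anticipating solution
defined for $t\ge-nT$ satisfies
\begin{equation}\label{net}
\E\dist_{\cH}(u(0),E_n)^2\le C4^{-n}.
\end{equation}
Furthermore, there is a set $\mathscr M_\nu\subset\K$, depending only on $\nu$ and the kicks, with
$$
\dim_H\mathscr M_\nu\le D_2:=2\log_2\mathcal P\quad\text{in }\cH,
$$
such that $u(0)\in\mathscr M_\nu$ almost surely for every non-anticipating solution defined
on $\mathbb R$. In particular, $\mathscr M_\nu$ almost surely carries the sample measure of
any given stationary measure.
\end{theorem}
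\begin{proof}
We choose $\varepsilon>0$ with $64C_*\varepsilon^2\le1/8$, an $\varepsilon$-net
$z_1,\dots,z_p$ of the unit ball of $P_N\cH$, and an integer $i_*$ with
$2^{i_*}\ge4e^{3\Lambda T}$. We set $\mathcal P=p(i_*+3)$ and fix a dense sequence in $\K$.

For $y\in\K$ and $R>0$, the relatively open sets
$$
\mathscr C_l=\{u\in\K:\ \|u-y\|<2R,\ \ \|P_N(u-y)-Rz_l\|<2\varepsilon R\},\quad1\le l\le p,
$$
cover $\{u\in\K:\|u-y\|\le R\}$. If $\mathscr C_l$ is not empty, let $y_l$ be the first
term of the dense sequence that lies in it. This choice is measurable in $(y,R)$. For
$u\in\mathscr C_l$ we have
$$
\|u-y_l\|\le4R,\qquad\|P_N(u-y_l)\|\le4\varepsilon R.
$$
Let $S$ be the random solution operator over the next interval of length $T$. We call
the pairs $(Sy_l,2^iR)$, $-2\le i\le i_*$, the children of $(y,R)$. There are at most
$\mathcal P$ of them. We start at time $-nT$ from one pair $(y_0,R_0)$ with
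$R_0>\operatorname{diam}\K$, and we let $E_n$ be the set of centres in the $n$-th generation.

Given a solution, we follow one line of descent. Suppose that its value $u$ at the
current time satisfies $\|u-y\|\le R$. We take the first $l$ with $u\in\mathscr C_l$ and the
least $i\ge-2$ with $\|Su-Sy_l\|\le2^iR$. By \eqref{Lip}, $i\le i_*$. The new radius
$R'=2^iR$ satisfies
$$
R'^2\le R^2/16+4\|Su-Sy_l\|^2.
$$
The quantities $u$, $y_l$ and $R$ are determined by the past. Hence, by
Theorem~\ref{T:squeeze}, the conditional expectation of $R'^2$ is at most
$$
\Big(\frac1{16}+64q+64C_*\varepsilon^2\Big)R^2\le\frac{R^2}4.
$$
After $n$ steps we obtain \eqref{net}.

Let $\mathscr M_\nu$ be the set of $u\in\K$ such that $\dist_{\cH}(u,E_n)\le2^{-n/2}$ for all
sufficiently large $n$. It is a countable union of compact sets of fractal dimension at
most $2\log_2\mathcal P$. By \eqref{net} and the Borel--Cantelli lemma,
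$u(0)\in\mathscr M_\nu$ almost surely. Applying this to a stationary solution and
conditioning on the kicks, we get the last assertion.
\end{proof}

The next theorem is the precise form of assertion 3).

\begin{theorem}\label{T:modes}
Let $\nu\in[0,1]$, and let $u,u'$ be solutions with the same kicks such that the pair
$(u,u')$ is non-anticipating. If $P_N(u-u')(nT)\to0$ in probability as $n\to\infty$, then
$$
\E\|u(t)-u'(t)\|^2\to0\quad\text{as }t\to\infty.
$$
\end{theorem}
\begin{proof}
Let $y_n=\E\|(u-u')(nT)\|^2$. By \eqref{squeeze},
$$
y_{n+1}\le qy_n+C_*\E\|P_N(u-u')(nT)\|^2.
$$
The last term tends to zero because $\K$ is bounded. Hence $y_n\to0$, and \eqref{Lip}
covers the intermediate times.
\end{proof}

This proves the main result with $D=\max(D_1,D_2)$. We finally show how little noise it
requires. Let $\mathcal B$ be the cone of non-negative sequences $\{b_k\}$ in the weighted
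$\ell^1$ space defined by the sum in \eqref{H1} with $\beta=0$.

\begin{corollary}\label{C:small}
{\rm(a)} Let $r>0$, $\delta>0$, and let $\curl g$ be H\"older continuous. There are kicks
of the form \eqref{noise}, with finitely many non-zero $b_k$ and
$\|\eta_n\|_{C^1}\le\delta$, for which the conclusions of Theorems
\ref{T:Lyap}--\ref{T:modes} hold uniformly in $\nu\in[0,1]$.

{\rm(b)} For every sequence in a dense $G_\delta$ subset of $\mathcal B$, these conclusions
hold for all $r>0$ and all $g$ with H\"older continuous curl.
\end{corollary}
\begin{proof}
We take $\beta=0$, so that $[\curl g]<\infty$. The numbers on the right-hand side of
\eqref{H2} form a finitely supported sequence with weighted norm at most $4/(J-1)$.
For this sequence $\|\eta_n\|_{C^1}\le C/J$, and (a) follows by taking $J$ large.

The same estimate shows that, for each $n$, the sequences satisfying \eqref{H2} strictly
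for some $J\ge n$ form an open dense subset of $\mathcal B$. Their intersection over $n$
has the property in (b).
\end{proof}

\begin{remark}
If $\beta>0$, then $\K$ is bounded in $H^{1+\beta/2}$. By interpolation, the set
$\mathscr M_\nu$ then has Hausdorff dimension at most $(2+\beta)D_2/\beta$ in $H^1$, the phase
space used in \cite{CIZ}. For smooth $g$ one can take $\beta>0$ in
Corollary~\ref{C:small}(a).
\end{remark}

\begin{remark}
We have not optimized $D$ and $N$, and they depend on $J$. The argument gives no bound that
is uniform as the noise is switched off. It also does not cover an arbitrary prescribed
smooth noise, or a domain with boundary, where the tangent direction cannot be
randomized. We do not know whether $\dim_f\mathscr A_\nu$ stays bounded as $\nu\to0^+$ for
every fixed smooth deterministic force.
\end{remark}

\end{document}
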